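# A short proof of dynamical mean field theory for stochastic gradient descent methods

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gerbelot, Troiani, Mignacco, Krzakala and Zdeborová showed that the discrete equations of dynamical mean-field theory (DMFT) describe first order methods on Gaussian data, including those with non-separable pseudo-Lipschitz updates. We give a short, self-contained proof of their theorem. The iterates are written exactly in terms of two Gaussian matrices of fixed width and finitely many random coefficients. We never identify the limit of these coefficients: their Gram matrix fixes them up to a rotation, and the law of large numbers is uniform over rotations. No estimate involves the inverse of a Gram matrix. Singular covariances therefore need no separate argument, and the induction step takes a few lines.

## 1. Introduction

Gradient methods reuse the same data at every step, so their iterates become correlated with the data. Dynamical mean-field theory describes this correlation in high dimension by replacing each product with the data matrix by a Gaussian field and a memory term. The theory comes from spin glass physics [2]. It was applied to stochastic gradient descent (SGD) in [3] and proved for gradient flow on separable costs in [4].

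The motivating problem is to minimize $\mathcal L(Xw,y)+\mathcal F(w)$ over $w\in\mathbb R^{d\times q}$, where $X$ is an $n\times d$ Gaussian matrix, by the iteration

$$w^{t+1}=w^t-\gamma^t\big(X^\top\nabla\mathcal L^t(Xw^t,y)+\nabla\mathcal F(w^t)\big).$$

Gerbelot et al. [1] established the DMFT equations for a family of iterations containing this one. We give a simpler proof of their main theorem. It covers:

1. non-separable pseudo-Lipschitz updates of any order, with any finite width $q$;
2. separable random updates of polynomial growth, such as SGD with mini-batches;
3. singular covariance kernels, at no extra cost.

The proof consists of two lemmas and a short induction. It quotes only textbook facts, which are listed in Appendix A.

## 2. Related works

The proof in [1] uses iterative Gaussian conditioning [5, 6]. It projects each iterate on its predecessors and finds the limits of the regression coefficients. It then cancels these coefficients from the memory terms and checks the covariance of what remains. This requires invertible Gram matrices, an assumption removed afterwards by the perturbation argument of [7], which [1] quotes. The route through approximate message passing (AMP) [4, 8] takes a state evolution theorem such as [7] as its input.

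Several other proofs are now available. Separable updates have been treated by tensor programs [9], leave-$k$-out expansions [10], a rigorous cavity method [11] and Gaussian interpolation [12]. Gaussian comparison is also used in [13], for a process regularized by noise, and in [14], together with conditioning.

The simplest proof we know for non-separable updates, and the closest to ours, is that of Reeves [15]. It treats a symmetric Gaussian matrix and Lipschitz updates, and it assumes a positive definite covariance $\Sigma$. It builds a comparison process from the Cholesky factor of $\Sigma$, bounds the mismatch using $\Sigma^{-1}$, and propagates the error by a stability estimate for the iteration. This gives finite-sample bounds, which we do not seek. To reach the theorem of [1], one must still pass to rectangular matrices, allow pseudo-Lipschitz updates and remove the assumption on $\Sigma$.

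The present proof dispenses with three steps of these arguments:

- comparing regression or Cholesky coefficients with deterministic values;
- proving stability of the iteration driven by $X$;
- perturbing the problem to make it non-degenerate, then removing the perturbation.

Several ingredients are borrowed. Lemma 4.1 is a rectangular version of the exact identity of Reeves [15]. Related Gram–Schmidt representations are due to Lu [16] and to Li and Wei [17, 18], and they rest on the conditioning idea of [5]. Li and Wei also use covering arguments to handle coefficients that depend on the Gaussian vectors, for AMP with separable denoisers. Subtracting the memory terms from the true iterates is the change of variables of [4, 8]. Our contribution is Lemma 4.2, which needs only the Gram matrix of the coefficients, and the short induction that it allows.

## 3. Main result

Fix a width $q$ and a horizon $T$, and put $K=(T+1)q$. Starting from $v^0\in\mathbb R^{d\times q}$, the iteration of [1] is

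$$w^t=\sum_{s\le t}v^s,\qquad r^t=Xw^t,\qquad m^t=g^t(r^t),\qquad v^{t+1}=h^t(v^0,\dots,v^t)+X^\top m^t. \tag{3.1}$$

### 3.1. Examples of algorithms in the family

The following examples are from [1]. For SGD, $g^t$ is a multiple of $\nabla\mathcal L$ with rows masked by Bernoulli variables, and $h^t=-\gamma^t\nabla\mathcal F(w^t)$. Adding Gaussian noise to $h^t$ gives the Langevin algorithm, and adding $\beta v^t$ gives Polyak momentum. A change of variables moves a data covariance into $h^t$, which then becomes non-separable.

A planted signal is carried as extra columns of $w^t$ that do not change with $t$. The Gram matrix of $w^0,\dots,w^T$ is then singular for $T\ge1$, so degeneracy occurs in the basic application.

### 3.2. Statement of the main theorem

**Notations.** All objects are sequences indexed by $d$, and *bounded* means uniformly in $d$. We write $|\cdot|$ for the Frobenius norm. A *tall* matrix has $N\in\{n,d\}$ rows $V_i$ and a fixed number of columns. For tall matrices, set

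$$\langle V,V'\rangle=\frac1dV^\top V',\qquad \|V\|_p=\Big(\frac1d\sum_i|V_i|^p\Big)^{1/p},\qquad \|V\|=\|V\|_2 .$$

We write $V\simeq V'$ when the difference tends to zero in probability. The norm is $\|\cdot\|$ for tall matrices and $|\cdot|$ for matrices of fixed size. We abbreviate $x^{<t}=[x^0|\cdots|x^{t-1}]$ and $x^{\le t}=[x^0|\cdots|x^t]$. For a $K\times K$ matrix $C$, the corresponding leading principal submatrices are $C^{<t}$ and $C^{\le t}$.

**Definition 3.1.** A map $F$ between tall matrices is *pseudo-Lipschitz* if, for constants $L,k$ independent of $d$,

$$\|F(0)\|\le L,\qquad \|F(V)-F(V')\|\le L\,(1+\|V\|+\|V'\|)^{k-1}\|V-V'\|.$$

It is *row-wise pseudo-Lipschitz* if $F(V)_i=f(V_i)$, where $f$ satisfies the same two inequalities in the Euclidean norm. A *test function* is a real-valued map satisfying the second inequality, with an absolute value on the left.

A *seed* is a tall random matrix $\xi$ with independent rows such that $\mathbb E\|\xi\|_p^p$ is bounded for every $p\ge2$. Deterministic rows are allowed.

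**Assumptions.**

- **(H1)** $n/d\to\alpha\in(0,\infty)$.
- **(H2)** $X$ has i.i.d. $\mathcal N(0,1/d)$ entries.
- **(H3)** $v^0$ and $h^t$ may depend on a seed $\xi$ with $d$ rows, and $g^t$ on a seed $\zeta$ with $n$ rows, where $(\xi,\zeta)$ is independent of $X$. As functions of all their arguments, seeds included, the maps $v^0,h^t,g^t$ are either
  - **(a)** all pseudo-Lipschitz, or
  - **(b)** all row-wise pseudo-Lipschitz.

A map in the class chosen in (H3) is called *regular*, and we omit its seed from the notation. Regular maps are closed under composition, concatenation, sums and right multiplication by bounded matrices.

**The effective process.** Let $C_\theta,C_g$ be positive semi-definite $K\times K$ matrices, and let $R_\theta(t,s)$, $R_g(t,s)$, $\Gamma^t$ be $q\times q$ matrices. We call these the *kernels*. Independently of the seeds, let $u^{\le T}\in\mathbb R^{d\times K}$ have i.i.d. $\mathcal N(0,C_g)$ rows, and let $\omega^{\le T}\in\mathbb R^{n\times K}$ have i.i.d. $\mathcal N(0,C_\theta)$ rows. Starting from $\nu^0=v^0$, define

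$$\nu^{t+1}=h^t(\nu^{\le t})+\theta^t\Gamma^t+\sum_{s<t}\theta^sR_g(t,s)+u^t,\qquad \theta^t=\sum_{s\le t}\nu^s, \tag{3.2}$$

$$\eta^t=\sum_{s<t}\mu^sR_\theta(t,s)+\omega^t,\qquad \mu^t=g^t(\eta^t). \tag{3.3}$$

For bounded kernels, these recursions define regular maps $\theta^t(u^{<t})$, $\eta^t(\omega^{\le t})$ and $\mu^t(\omega^{\le t})$.

Stack $R_\theta(t,0),\dots,R_\theta(t,t-1)$ vertically into $R_\theta^t$, and $R_g(t,0),\dots,R_g(t,t-1),\Gamma^t$ into $R_g^t$. The two memory terms are then $\theta^{\le t}R_g^t$ and $\mu^{<t}R_\theta^t$.

**Definition 3.2.** Bounded deterministic kernels, which may depend on $d$, *solve the DMFT equations* if, for all $t\le T$,

$$\mathbb E\langle\theta^{\le t},\theta^{\le t}\rangle=C_\theta^{\le t}+o(1),\qquad \mathbb E\langle\mu^{\le t},\mu^{\le t}\rangle=C_g^{\le t}+o(1), \tag{3.4}$$

$$\mathbb E\langle u^{<t},\theta^t\rangle=C_g^{<t}R_\theta^t+o(1),\qquad \mathbb E\langle\omega^{\le t},\mu^t\rangle=C_\theta^{\le t}R_g^t+o(1). \tag{3.5}$$

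**Theorem 3.3.** *Under (H1)–(H3), the DMFT equations have a solution. For every solution and all test functions $\Psi,\Phi$,*

$$\Psi(w^0,\dots,w^T)\simeq\mathbb E\,\Psi(\theta^0,\dots,\theta^T),\qquad \Phi(r^0,\dots,r^T)\simeq\mathbb E\,\Phi(\eta^0,\dots,\eta^T).$$

We now check that this contains the main theorem of [1]. The labels (A3)–(A7) refer to the assumptions of that paper.

**The kernels.** In [1], the covariances are the limits of the left sides of (3.4). The responses $R_\theta(t,s)$, $R_g(t,s)$ and $\Gamma^t$ are the limits of

$$\frac1d\sum_{i\le d}\mathbb E\frac{\partial\theta^t_i}{\partial u^s_i},\qquad \frac1d\sum_{i\le n}\mathbb E\frac{\partial\mu^t_i}{\partial\omega^s_i},\qquad \frac1d\sum_{i\le n}\mathbb E\frac{\partial g^t_i}{\partial\eta^t_i}=\frac1d\sum_{i\le n}\mathbb E\frac{\partial\mu^t_i}{\partial\omega^t_i}. \tag{3.6}$$

Since kernels act on the right, we index the rows of a Jacobian by the input. Gaussian integration by parts (Lemma A.3) turns (3.6) into (3.5) whenever the maps are almost surely differentiable at the Gaussian fields. This is automatic for differentiable updates, and also for non-singular covariances.

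Otherwise (3.6) needs a weak interpretation, and (3.5) provides it. It is the identity through which [1] uses the derivatives, and it is the form adopted in [15]. Thus the kernels of [1] are a solution.

Allowing dependence on $d$ also covers cases where the limits do not exist, which (A5)–(A7) do not exclude. For example, take $q=1$, $n=d$, $v^0=\mathbf 1$, $h^0(v)=(-1)^dv$ and all other updates zero.

**Non-separable updates.** Assumption (A3.a) is case (a) without seeds, with pseudo-Lipschitz constants understood as usual to be uniform in $d$. By (A4), $\|v^0\|$ is bounded. The bounds at the origin in Definition 3.1 follow from (A5), (A7) and the finiteness of $C_g(0,0)$.

**Separable random updates.** Under (A3.b), the sub-Gaussian variables form the seeds. Updates of order $k=1$ fall under case (a). Updates of order $k\ge2$ fall under case (b) once $v^0$ is appended to $\xi$. This covers every deterministic $v^0$ with all $\|v^0\|_p$ bounded. It also covers the i.i.d. sub-Gaussian initialization assumed in the proof in [1].

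For $k\ge2$, some condition beyond (A4) is necessary. Take $q=3$, $n=d$ and $v^0=[\sqrt d\,e_1|0|0]$. Let every row of $g^t$ equal $(0,1,0)$, and let $h^t$ apply $x\mapsto(0,0,x_1x_2)$ to the rows of $w^t$. Then (A4) holds and all the kernels converge. However, the third column of $w^2$ is $\sqrt d\,z\,e_1$, where $z=(X^\top\mathbf 1)_1\sim\mathcal N(0,1)$. Its normalized norm is $|z|$, which does not concentrate.

**Corollary 3.4.** *In case (b), for all real pseudo-Lipschitz functions $\psi,\phi$ on $\mathbb R^K$,*

$$\frac1d\sum_{i\le d}\psi(w_i^{\le T})\simeq\frac1d\sum_{i\le d}\mathbb E\psi(\theta_i^{\le T}),\qquad \frac1n\sum_{i\le n}\phi(r_i^{\le T})\simeq\frac1n\sum_{i\le n}\mathbb E\phi(\eta_i^{\le T}).$$

When the seeds have i.i.d. rows, so does the effective process. The right sides are then expectations for a single process in $\mathbb R^q$, as in the SGD corollary of [1].

## 4. Proof

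Subsection 4.1 illustrates the idea and is not used afterwards. Subsection 4.2 gives the proof. Appendix A proves three standard facts about regular maps: continuity, concentration and integration by parts. Appendix B proves a moment bound needed only in case (b).

**Notations for the proof.** A *standard* Gaussian matrix has i.i.d. $\mathcal N(0,1)$ entries. A tall random matrix $V$ is *controlled* if $\|V\|=O_P(1)$ in case (a), and if $\|V\|_p=O_P(1)$ for every $p\ge2$ in case (b).

### 4.1. A first example: a single memory term

Take $q=1$, and let $m=Pb$ be an earlier iterate written in an orthonormal frame $P$. Suppose that $w\simeq f(Yb)$, where $Y$ is a standard Gaussian $d\times K$ matrix and $f$ is a Lipschitz function acting entrywise. We shall see that $Xw$ is essentially a Gaussian term plus $P\langle Y,w\rangle$. For deterministic $b$, the law of large numbers and integration by parts give

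$$P\langle Y,w\rangle\simeq Pb\;\mathbb Ef'(|b|z)=m\;\mathbb Ef'(|b|z),\qquad z\sim\mathcal N(0,1).$$

This is the memory term. In reality $b$ depends on $Y$, and its direction need not converge. The formula survives because the law of large numbers is uniform over the compact set of directions. Only the length $|b|$ has to be tracked. In general, a Gram matrix plays the role of the length and a rotation that of the direction.

### 4.2. The general case

Assume $n,d\ge K$. Apply Gram–Schmidt to the columns of $w^{\le T}$ from left to right. When a column lies in the span of the vectors already produced, use instead the first coordinate vector outside that span. This gives $Q=[Q^0|\cdots|Q^T]\in\mathbb R^{d\times K}$ with $\langle Q,Q\rangle=I$. The block $Q^t$ is a measurable function of $w^{\le t}$, and the columns of $w^t$ lie in the span of $Q^{\le t}$.

Construct $P\in\mathbb R^{n\times K}$ from $m^{\le T}$ in the same way, with $\langle P,P\rangle=I$. Define $a^t,b^t\in\mathbb R^{K\times q}$ by $w^t=Qa^t$ and $m^t=Pb^t$. Then

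$$(a^s)^\top a^t=\langle w^s,w^t\rangle,\qquad (b^s)^\top b^t=\langle m^s,m^t\rangle. \tag{4.1}$$

Let $G$ be a $K\times K$ matrix with i.i.d. $\mathcal N(0,1/d)$ entries, independent of $X$ and the seeds.

**Lemma 4.1 (exact representation).** *There are standard Gaussian matrices $Z\in\mathbb R^{n\times K}$ and $Y\in\mathbb R^{d\times K}$, independent of the seeds, such that*

$$XQ=Z+P\big(\langle Y,Q\rangle-G\big),\qquad X^\top P=Y+Q\big(\langle Z,P\rangle-G^\top\big). \tag{4.2}$$

*Proof.* Write $G-\langle P,XQ\rangle=D_++D_-$, where $D_+$ keeps the $q\times q$ blocks $(s,t)$ with $s<t$ and $D_-$ keeps those with $s\ge t$. Set

$$Z=XQ+PD_+,\qquad Y=X^\top P+QD_-^\top .$$

Then $\langle Y,Q\rangle=G-D_+$ and $\langle Z,P\rangle=(G-D_-)^\top$, which gives (4.2). To find the law of $(Z,Y)$, condition on the seeds and put $x=\sqrt d\,(X,G)$, a standard Gaussian vector.

*For fixed $P,Q$, the entries of $(Z,Y)$ are orthonormal linear forms in $x$.* To see this, use orthonormal bases that begin with the columns of $P/\sqrt d$ and $Q/\sqrt d$. In these bases, $Z$ consists of the first $K$ columns of $\sqrt dX$, with the corner blocks $s<t$ replaced by those of $\sqrt dG$. Likewise, $Y^\top$ consists of the first $K$ rows, with the corner blocks $s\ge t$ replaced. No entry of $x$ is used twice.

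*In the order $Z^0,Y^0,Z^1,Y^1,\dots$, the forms defining each block are determined by the values of the earlier blocks.* Suppose that $w^{\le t}$, $m^{<t}$, $XQ^{<t}$ and $X^\top P^{<t}$ are known, as they are for $t=0$. The forms defining $Z^t$ involve only $Q^t$ and $P^{<t}$, so they are known. The matrices $Z^t$ and $XQ^t$ have the same component orthogonal to $P^{<t}$, and $\langle P^{<t},XQ^t\rangle=\langle X^\top P^{<t},Q^t\rangle$ is known. Hence $Z^t$ determines $XQ^t$, and with it $r^t$, $m^t$ and $P^t$. In the same way, the forms defining $Y^t$ involve only $P^t$ and $Q^{\le t}$, and $Y^t$ determines $X^\top P^t$ and $w^{t+1}$.

The entries of $(Z,Y)$ can therefore be listed as $z_j=e_j\cdot x$, where the $e_j$ are orthonormal and $e_j$ is a function of $z_1,\dots,z_{j-1}$. Such variables are i.i.d. $\mathcal N(0,1)$. Indeed, suppose that given $z_1,\dots,z_{j-1}$, the component of $x$ orthogonal to $e_1,\dots,e_{j-1}$ is standard Gaussian in that subspace. Then $e_j$ is a fixed unit vector of the subspace. So $z_j$ is standard Gaussian and independent of the remaining component, which continues the induction. ∎

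The next lemma shows that the columns of a Gaussian matrix may be mixed by random coefficients, provided only that their Gram matrix is asymptotically deterministic.

**Lemma 4.2 (random mixing).** *Let $F$ be regular, and let $C$ be a bounded deterministic positive semi-definite $l\times l$ matrix, with $0\le l\le K$. Let $S\in\mathbb R^{N\times K}$ be standard Gaussian and let $U\in\mathbb R^{N\times l}$ have i.i.d. $\mathcal N(0,C)$ rows, each independent of the seed. Suppose that $\hat U$ is controlled and that*

$$\hat U\simeq SB,\qquad B^\top B\simeq C,$$

*where the random $K\times l$ matrix $B$ may depend arbitrarily on everything else. Then:*

1. *$\Psi(F(\hat U))\simeq\mathbb E\Psi(F(U))$ for every test function $\Psi$.*
2. *If $R$ is bounded and deterministic and $\mathbb E\langle U,F(U)\rangle=CR+o(1)$, then $\langle S,F(\hat U)\rangle\simeq BR$.*

*Proof.* For a fixed orthogonal $K\times K$ matrix $O$, put $B_O=O\begin{bmatrix}C^{1/2}\\0\end{bmatrix}$, so that $SB_O$ has the law of $U$. By Lemma A.3, $\mathbb E\langle S,F(SB_O)\rangle=B_O\rho$ with $\rho$ bounded. Under the hypothesis of part 2, multiplying by $B_O^\top$ gives $C(\rho-R)\to0$. Hence

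$$|B_O(\rho-R)|^2=\operatorname{tr}\big[(\rho-R)^\top C(\rho-R)\big]\to0 .$$

Concentration (Lemma A.2) now gives, for parts 1 and 2 respectively,

$$\Psi(F(SB_O))\simeq\mathbb E\Psi(F(U)),\qquad \langle S,F(SB_O)\rangle\simeq B_OR. \tag{4.3}$$

By a union bound, (4.3) holds uniformly over any fixed finite set of matrices $O$. It therefore holds uniformly over a finite $\varepsilon_d$-net of the orthogonal group, if $\varepsilon_d\to0$ slowly enough.

The polar decomposition writes $B=O\begin{bmatrix}(B^\top B)^{1/2}\\0\end{bmatrix}$ for some orthogonal $O$, whatever the rank of $B$. The square root is uniformly continuous on bounded sets of positive semi-definite matrices. So a point $\hat O$ of the net that minimizes $|B-B_{\hat O}|$ satisfies $B_{\hat O}\simeq B$.

By uniformity, (4.3) holds at $\hat O$. Moreover $SB_{\hat O}$ is controlled and $SB_{\hat O}\simeq\hat U$. Continuity (Lemma A.1) lets us replace $F(SB_{\hat O})$ by $F(\hat U)$ in (4.3), which proves both parts. ∎

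**Proof of Theorem 3.3.** Fix a solution of the DMFT equations, and subtract the memory terms from the true products:

$$\hat\omega^t=Xw^t-m^{<t}R_\theta^t,\qquad \hat u^t=X^\top m^t-w^{\le t}R_g^t. \tag{4.4}$$

With these fields as inputs, the recursions (3.2)–(3.3) reproduce (3.1). Thus, exactly,

$$w^t=\theta^t(\hat u^{<t}),\qquad r^t=\eta^t(\hat\omega^{\le t}),\qquad m^t=\mu^t(\hat\omega^{\le t}). \tag{4.5}$$

Multiplying the identities (4.2) on the right by $a^t$ and $b^t$ gives

$$\hat\omega^t-Za^t=P\big(\langle Y,w^t\rangle-b^{<t}R_\theta^t-Ga^t\big), \tag{4.6}$$

$$\hat u^t-Yb^t=Q\big(\langle Z,m^t\rangle-a^{\le t}R_g^t-G^\top b^t\big). \tag{4.7}$$

We prove the following statements in the order $\mathcal U_0,\mathcal W_0,\mathcal U_1,\mathcal W_1,\dots$:

$$\mathcal U_t:\quad \hat u^{<t}\simeq Yb^{<t},\qquad (b^{<t})^\top b^{<t}\simeq C_g^{<t};$$

$$\mathcal W_t:\quad \hat\omega^{\le t}\simeq Za^{\le t},\qquad (a^{\le t})^\top a^{\le t}\simeq C_\theta^{\le t}.$$

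Each statement supplies the hypotheses of Lemma 4.2. The field in it is controlled: this follows from the statement itself in case (a), and from Lemma B.1 in case (b).

**Initialization.** The statement $\mathcal U_0$ is empty. It corresponds to $l=0$ in Lemma 4.2.

**Induction.** Assume all statements up to $\mathcal U_t$. Apply Lemma 4.2 with $S=Y$ and $B=b^{<t}$, taking $F=\theta^{\le t}$ in part 1 and $F=\theta^t$ in part 2. The entries of $V\mapsto\langle V,V\rangle$ are test functions. So (4.1), (4.5) and the DMFT equations give

$$(a^{\le t})^\top a^{\le t}=\langle w^{\le t},w^{\le t}\rangle\simeq C_\theta^{\le t},\qquad \langle Y,w^t\rangle\simeq b^{<t}R_\theta^t .$$

In particular $a^t=O_P(1)$, so $Ga^t\simeq0$. Since $\|Px\|=|x|$, identity (4.6) gives $\hat\omega^t\simeq Za^t$. This proves $\mathcal W_t$.

Next apply Lemma 4.2 with $S=Z$ and $B=a^{\le t}$, taking $F=\mu^{\le t}$ and $F=\mu^t$. It gives

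$$(b^{\le t})^\top b^{\le t}=\langle m^{\le t},m^{\le t}\rangle\simeq C_g^{\le t},\qquad \langle Z,m^t\rangle\simeq a^{\le t}R_g^t .$$

Identity (4.7) then gives $\hat u^t\simeq Yb^t$, which proves $\mathcal U_{t+1}$.

The two limits in the theorem now follow from (4.5) and part 1 of Lemma 4.2, with $F=\theta^{\le T}$ and $F=\eta^{\le T}$.

**Existence of a solution.** For each $d$, the equations can be solved in order with no error term. The kernels $C_g^{<t}$ and $R_g^s$, $s<t$, determine the law of $(u^{<t},\theta^{\le t})$. Define $C_\theta^{\le t}$ by (3.4), and let $R_\theta^t$ be the matrix $\rho$ of Lemma A.3 for $F=\theta^t$ and $B=(C_g^{<t})^{1/2}$. The law of $(\omega^{\le t},\mu^{\le t})$ is now determined, and it gives $C_g^{\le t}$ and $R_g^t$ in the same way. Every step preserves boundedness. ∎

**Proof of Corollary 3.4.** Use part 1 of Lemma 4.2 with the row-wise maps $\psi\circ\theta^{\le T}$ and $\phi\circ\eta^{\le T}$. Take the average of the entries as test function. ∎

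## 5. Conclusion

The DMFT equations follow from an exact representation of the iterates and a law of large numbers that is uniform over rotations. Integration by parts produces the coefficients $b^{<t}$, and the frame $P$ turns them back into the past iterates $m^{<t}$. This is why the coefficients never have to be identified or inverted. Like the theorem of [1], the result concerns Gaussian data and a fixed horizon, and it gives no rate.

## Appendix A. Useful probability results

We use the following textbook facts; see [19] for the last two.

- *Rademacher's theorem.* A locally Lipschitz map between Euclidean spaces is differentiable almost everywhere.
- *Gaussian integration by parts.* If $z$ is a standard Gaussian vector and $f$ is locally Lipschitz with polynomially bounded gradient, then $\mathbb E[z_jf(z)]=\mathbb E[\partial_jf(z)]$.
- *Efron–Stein inequality.* If changing one of $N$ independent arguments changes a function by at most $c$, then its variance is at most $Nc^2/2$.
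- *Marcinkiewicz–Zygmund inequality.* For independent centered $x_1,\dots,x_N$ and $p\ge2$, $\mathbb E|\sum_ix_i|^p\le c_pN^{p/2-1}\sum_i\mathbb E|x_i|^p$.

In the three lemmas below, $F$ is regular, $S$ is a tall standard Gaussian matrix independent of the seed, and $B$ is a bounded deterministic matrix.

**Lemma A.1 (continuity).** *If $V,V'$ are controlled, so are $F(V),F(V')$. If also $V\simeq V'$, then $F(V)\simeq F(V')$.*

*Proof.* Case (a) is immediate from the definition. In case (b), put $\Delta=V-V'$. Then $|F(V)_i|$ and $|F(V')_i|$ are at most $\Lambda_i$, and $|F(V)_i-F(V')_i|\le\Lambda_i|\Delta_i|$, where $\Lambda_i$ is a fixed polynomial in the lengths of the $i$-th rows of $V$, $V'$ and the seed. The first claim follows. For the second, Cauchy–Schwarz gives

$$\|F(V)-F(V')\|^2\le\|\Delta\|\Big(\frac1d\sum_i\Lambda_i^4|\Delta_i|^2\Big)^{1/2}=\|\Delta\|\,O_P(1).\qquad∎$$

**Lemma A.2 (concentration).** *For every test function $\Psi$, we have $\Psi(S,F(SB))\simeq\mathbb E\Psi(S,F(SB))$.*

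*Proof.* In case (a), the left side is a test function of the seed obtained by appending $S$ to the seed of $F$. In case (b), the matrix $[S|F(SB)]$ is itself a seed. So it suffices to prove $\Psi(V)\simeq\mathbb E\Psi(V)$ for a seed $V$.

Let $V^\kappa$ be $V$ with its rows longer than $\kappa$ set to zero. Then $\mathbb E\|V-V^\kappa\|^2\le\kappa^{-2}\mathbb E\|V\|_4^4$. By Cauchy–Schwarz, $\mathbb E|\Psi(V)-\Psi(V^\kappa)|=O(1/\kappa)$ uniformly in $d$. We may therefore restrict to matrices whose rows have length at most a fixed $\kappa$.

On this set, $|\Psi(V)-\Psi(V')|\le c\sqrt{\delta(V,V')}$, where $\delta$ is the number of differing rows divided by $d$. Put

$$\Psi_\lambda(V)=\inf_{V'}\{\Psi(V')+\lambda\delta(V,V')\}.$$

Then $0\le\Psi-\Psi_\lambda\le c^2/(4\lambda)$. Changing one row changes $\Psi_\lambda$ by at most $\lambda/d$, so its variance is $O(\lambda^2/d)$. Take $\lambda=d^{1/4}$. ∎

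**Lemma A.3 (Stein's identity).** *There is a deterministic matrix $\rho$ such that*

$$\mathbb E\langle S,F(SB)\rangle=B\rho,\qquad\text{and hence}\qquad \mathbb E\langle SB,F(SB)\rangle=B^\top B\rho .$$

*It is bounded, and the bound depends on $B$ and $F$ only through bounds on $|B|$, $L$ and $k$. If $F$ is almost surely differentiable at $U=SB$, one may take $\rho=\frac1d\sum_i\mathbb E[\partial F_i/\partial U_i]$.*

*Proof.* In the differentiable case, condition on the seed. Integration by parts and the chain rule give

$$\mathbb E[S_{ia}F_{ib}]=\sum_cB_{ac}\,\mathbb E\frac{\partial F_{ib}}{\partial U_{ic}},$$

and we sum over $i$. Let $V$ be $U$ with the seed appended. The operator norm of $\partial F_i/\partial U_i$ is at most $L(1+2\|V\|)^{k-1}$ in case (a), and at most $L(1+2|V_i|)^{k-1}$ in case (b). This bounds $\rho$.

In general, let $S'$ be an independent standard Gaussian matrix and let $0<\varepsilon\le1$. By Rademacher's theorem, $F$ is almost surely differentiable at $SB+\varepsilon S'$. The same computation gives $\mathbb E\langle S,F(SB+\varepsilon S')\rangle=B\rho_\varepsilon$, with $\rho_\varepsilon$ bounded uniformly in $\varepsilon$ and $d$. At fixed $d$, let $\varepsilon\to0$ along a sequence on which $\rho_\varepsilon$ converges. ∎

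## Appendix B. Moment bounds for separable updates

A row-wise map such as $x\mapsto x^2$ is not pseudo-Lipschitz for $\|\cdot\|$ uniformly in $d$. Case (b) therefore needs a bound on higher empirical moments. Its proof uses only Lemma 4.1, Appendix A and the algebraic identities (4.4)–(4.7).

**Lemma B.1.** *In case (b), the matrices $w^t$, $r^t$, $m^t$ and $X^\top m^t$ are controlled for $t\le T$. Hence so are the fields (4.4), for any bounded kernels.*

*Proof.* Write $x\prec y$ if $|x|=O_P(d^\varepsilon y)$ for every $\varepsilon>0$, where $|x|$ is the unnormalized norm. If $V'$ is controlled and $V-V'\prec1$, then

$$V\text{ is controlled},\qquad F(V)-F(V')\prec1\quad\text{for every regular }F. \tag{B.1}$$

The first claim holds because $\|V-V'\|_p\le d^{-1/p}|V-V'|$. The second holds because $\max_i|V_i|\le d^{1/p}\|V\|_p$ for every $p$, and likewise for $V'$ and the seed. Both (B.1) and Lemma A.1 also apply to the maps $\theta^t,\eta^t,\mu^t$ with random $O_P(1)$ kernels, since their constants are uniform over kernels in a ball.

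Identities (4.5)–(4.7) hold for any response kernels, including random ones. We choose random kernels $\tilde R_\theta^t,\tilde R_g^t=O_P(1)$ successively, so that the corresponding fields (4.4) satisfy

$$a^t,b^t=O_P(1),\qquad \tilde\omega^t-Za^t\prec1,\qquad \tilde u^t-Yb^t\prec1. \tag{B.2}$$

These fields are then controlled by (B.1), and the lemma follows from (4.5) and (4.4).

Suppose (B.2) holds before time $t$. For a parameter $\pi=(B,R_g^0,\dots,R_g^{t-1})$, let $\theta_\pi$ be $\theta^t(YB)$ computed with those kernels, and put $J(\pi)=\langle Y,\theta_\pi\rangle$. Let $\tilde\pi=(b^{<t},\tilde R_g^0,\dots,\tilde R_g^{t-1})$, which is $O_P(1)$. By (4.5) and (B.1), $w^t-\theta_{\tilde\pi}\prec1$. Therefore

$$a^t=O_P(1),\qquad \langle Y,w^t\rangle-J(\tilde\pi)\prec d^{-1/2}.$$

Restrict $\pi$ to a fixed ball. Row $i$ of $\theta_\pi$ is built from $(Y_i,\xi_i,\pi)$ by products and pseudo-Lipschitz functions. So its length and its Lipschitz constant in $\pi$ are bounded by a fixed polynomial in $|Y_i|+|\xi_i|$. Thus $J(\pi)$ is an average of independent terms, and the Marcinkiewicz–Zygmund inequality gives $\mathbb E|J(\pi)-\mathbb EJ(\pi)|^p=O(d^{-p/2})$ for every $p\ge2$. Moreover, the Lipschitz constant of $J$ has bounded expectation.

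A $1/d$-net of the ball has polynomially many points. Markov's inequality with large $p$ and a union bound therefore give

$$\sup_\pi|J(\pi)-\mathbb EJ(\pi)|\prec d^{-1/2}.$$

By Lemma A.3, $\mathbb EJ(\pi)=B\rho(\pi)$ with $\rho$ bounded on every ball. Take the solution of least norm, which is measurable in $\pi$, and set $\tilde R_\theta^t=\rho(\tilde\pi)$. Since $\tilde\pi=O_P(1)$, we obtain $\tilde R_\theta^t=O_P(1)$ and

$$\langle Y,w^t\rangle-b^{<t}\tilde R_\theta^t\prec d^{-1/2}.$$

As $G\prec d^{-1/2}$ and $|Px|=\sqrt d\,|x|$, identity (4.6) gives $\tilde\omega^t-Za^t\prec1$.

Repeat the argument with $Z,\mu^t,m^t,\zeta$ in place of $Y,\theta^t,w^t,\xi$, and with $\tilde\pi=(a^{\le t},\tilde R_\theta^0,\dots,\tilde R_\theta^t)$. It gives $b^t=O_P(1)$, defines $\tilde R_g^t$, and yields $\tilde u^t-Yb^t\prec1$ through (4.7). This proves (B.2) at time $t$. ∎
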